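# The Effect of Noise on the Cost of Training Deep Hybrid Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small Hybrid Quantum Neural Networks (HyQNNs) show that different noise channels affect training differently. Existing theory mostly describes the randomly initialized network and leaves open what training can eventually reach. We bound the cost of the entire training process for $n$ qubits and $L$ layers under Phase Flip, Bit Flip, Phase Damping, Amplitude Damping and Depolarizing noise. Our main result concerns Amplitude Damping with $0<\gamma<1-\varphi^{-1/2}\approx0.214$, where $\varphi$ is the golden ratio. On a suitable fixed wiring of at least logarithmic width, $\mathrm{poly}(n,L)$ shots in $L+1$ rounds determine every relevant angle in every layer. The network can then be moved to a global optimum of any Lipschitz cost without further shots. The number of rounds is optimal up to a logarithmic factor. Under Phase Damping, the same network has perfect parameters for a simple task, but every optimizer started at random needs $e^{\Omega(L)}/\sqrt n$ shots to beat guessing by a constant. Adding Amplitude Damping to Phase Damping therefore lowers the cost from exponential to polynomial. We also prove that $O(\log n)$ untrained layers erase every input in diamond norm, including inputs chosen with knowledge of those layers.

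## I. Introduction

Noisy Intermediate-Scale Quantum (NISQ) devices operate without error correction. A HyQNN combines a variational circuit on such a device with a classical optimizer and a classical output layer. Since the optimizer sees the noisy outputs, one may hope that it learns to compensate for the noise.

Kashif, Sychiuco and Shafique [1] tested this hope on two qubits. They reported learning under flip errors at $p=1$, under Phase Damping up to $0.3$ and under Amplitude Damping up to $0.2$, and almost none under Depolarizing noise. We ask the same question for deep networks and general optimizers, and answer it with proofs.

### A. Related Work

Depolarizing noise drives every circuit to the maximally mixed state [2] and causes barren plateaus [3]. Random circuits behave similarly under more general unital noise [4], and plateaus also obstruct gradient-free optimizers [5]. *Our shot lower bound for unital noise is in this tradition. Our main contribution is on the non-unital side.*

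Mele et al. [6] showed that non-unital noise removes barren plateaus for local costs, but that only the last $O(\log n)$ layers of a random circuit have appreciable gradients. Engineered dissipation can also preserve gradients [7], [8], although many parameters may remain untrainable [9]. *These analyses concern the landscape at random parameters. We follow the training process and recover every layer with polynomially many shots.*

Trace-distance forgetting at linear depth is proved in [6]. Go et al. [10] reach logarithmic depth for output distributions when the input is independent of the circuit and the squared noise bias is $O(\log n/n)$. They also treat sampling at fixed noise. *Our forgetting bound holds at every fixed bias and for inputs that depend on the circuit, as the output of trained earlier layers does.*

The quantum refrigerator [11] uses non-unital noise to sustain long computations in carefully designed circuits. *It assumes that the gates are known. Our trainer must find the angles from final measurements alone.*

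**Motivational Analysis:** Phase Damping and Amplitude Damping with the same $\gamma$ shrink coherences by the same factor. Amplitude Damping also destroys classical bits, and it performed worse in [1]. Both hide the early layers of a random network. Amplitude Damping, however, also polarizes every qubit at every depth. This provides a probe in front of each gate, whose signal can reach the output once the later layers are trained. At large depth the ranking of the two channels is reversed.

### B. Our Contributions

- **Polynomial Training under Amplitude Damping.** All layers can be learned from $\mathrm{poly}(n,L)$ shots in $L+1$ rounds, even with additional Phase Damping (Theorem 3, our main result).
- **Nearly Matching Round Complexity.** Under each non-unitary noise considered, training with $Q$ shots needs $\Omega(L/\log(nQ))$ rounds, counting the test round (Theorem 2).
- **An Exponential Separation.** Under Phase Flip, Bit Flip and Phase Damping, good parameters generally exist but cannot be found efficiently (Section V).
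- **Forgetting of Arbitrary Inputs.** No training of the remaining layers can compensate for $O(\log n)$ consecutive untrained ones (Theorem 1).

### C. Organization

Section II describes the network and the noise. Section III specifies the training model and the wiring. Section IV proves the general bounds, Section V treats the five channels, and Section VI concludes.

## II. Background

### A. Hybrid Quantum Neural Networks

We extend the layer of [1] to an even number $n$ of qubits. Layer $\ell\in\{1,\dots,L\}$ has four steps:

1. Each qubit $j$ receives $G=R_z(c_{\ell,j})R_y(b_{\ell,j})R_z(a_{\ell,j})$, where $R_P(t)=e^{-itP/2}$.
2. A noise channel $\mathcal N$ acts on each qubit.
3. CNOT gates act on a perfect matching of the qubits.
4. The channel $\mathcal N$ acts on each qubit again.

The sequence of matchings is the *wiring*, and $\Lambda$ denotes steps 2–4 on one pair. All qubits are finally measured in the computational basis. We write $P_\theta(\rho)$ for the output distribution with angles $\theta$ and encoded input $\rho$.

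### B. Quantum Noise and Error Gates

In the Heisenberg picture, the channels of [1] act as follows.

| Noise | $\mathcal N^\dagger(X),\ \mathcal N^\dagger(Y)$ | $\mathcal N^\dagger(Z)$ |
|---|---|---|
| Phase Flip | $(1-2p)X,\ (1-2p)Y$ | $Z$ |
| Bit Flip | $X,\ (1-2p)Y$ | $(1-2p)Z$ |
| Phase Damping | $\sqrt{1-\gamma}\,X,\ \sqrt{1-\gamma}\,Y$ | $Z$ |
| Amplitude Damping | $\sqrt{1-\gamma}\,X,\ \sqrt{1-\gamma}\,Y$ | $\gamma I+(1-\gamma)Z$ |
| Depolarizing | $(1-\frac{4p}3)X,\ (1-\frac{4p}3)Y$ | $(1-\frac{4p}3)Z$ |

All except Amplitude Damping are unital. Define
$$\lambda=\min_{P\in\{X,Y,Z\}}\|\mathcal N^\dagger(P)\|_\infty,\qquad \alpha=\frac{1-\lambda^2}{768}.$$
Then $\alpha>0$ unless the noise is absent or is a flip with $p=1$. We have not optimized constants.

## III. Our Methodology

### A. Requirement Specifications

*Training model.* The initial angles $\theta^0$ are independent, uniform on $[0,2\pi)$, and hidden from the trainer. In one *shot*, the trainer chooses an input state and a shift $\Delta$, and receives one sample from the network at $\theta^0+\Delta$. In one *round*, it chooses a batch of shots using the outcomes of earlier rounds. It knows the noise, the wiring and the data.

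This covers randomly initialized optimizers whose updates depend on measured outcomes, including parameter-shift gradient descent, Adam and the Nesterov method used in [1]. It excludes methods that read or overwrite the initial angles, such as identity initialization. If $\theta^0$ instead represents unknown static over-rotations of the hardware, those methods are covered too.

*Testing.* A test example has one of two equally likely labels. Its encoded state is used in one further round, and an arbitrary classical rule predicts the label from all recorded outcomes. Our *benchmark task* has inputs $|0^n\rangle$ and $|1^n\rangle$, which are the angle encodings of $0$ and $\pi$.

### B. HyQNN Architecture

The lower bounds hold for every wiring. The upper bound uses the following *alternating wiring*, with $m_0=\lceil C\ln(nL)\rceil$ and $n\ge2m_0$.

Split the qubits into blocks of sizes $2m$ with $m_0\le m<2m_0$, and split each block into two halves. One half holds the controls in odd layers, and the other holds them in even layers. Each layer matches the halves of each block by an independent uniform bijection. The wiring is drawn once and never changed.

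### C. Analysis

Logarithms are natural, and $\pi_A$ is the maximally mixed state of a system $A$. We use the normalized norm $\|M\|_2^2=\operatorname{Tr}(M^\dagger M)/\dim$ and the quantities
$$\Gamma(A|E)=D(\rho_{AE}\|\pi_A\otimes\rho_E)=\ln\dim A-H(A|E),$$
$$\operatorname{mem}(\Phi)=\min_{\text{states }\tau}\|\Phi-\tau\operatorname{Tr}(\cdot)\|_\diamond .$$
Composing $\Phi$ with channels on either side cannot increase $\operatorname{mem}$. Any two outputs of $\Phi$ are within trace distance $\operatorname{mem}(\Phi)$.

## IV. Analytical Setup

### A. An Entropy Contraction

The first lemma is a complete strong data processing inequality of the kind established by Gao and Rouzé [12]. We prove an explicit version using their integral comparison and the variational method of [13]. The chain-rule step is standard.

**Lemma 1.** *Let $T$ be a channel from dimension $k\ge2$ to dimension $k'\ge2$ that maps the maximally mixed state to the maximally mixed state. Suppose $\|T^\dagger M\|_2^2\le\chi\|M\|_2^2$ for all traceless $M$, with $\chi<1$. Put $K=\min(k,k')^2$ and $\zeta=(1-\chi)/K$. Applying any tensor product of such channels to $A$ multiplies $\Gamma(A|E)$ by at most $1-\zeta/3$.*

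*Proof.* First take one channel, and restrict $E$ to the support of $\rho_E$. Put $\rho_0=\pi_A\otimes\rho_E$, $\Xi=\rho-\rho_0$ and $\rho_s=\rho_0+s\Xi$. For $0\le u\le1$ define
$$q_\omega(B)=u\operatorname{Tr}\omega BB^\dagger+(1-u)\operatorname{Tr}\omega B^\dagger B,$$
$$\|\Xi\|_{\omega,u}^2=\sup_B\,[2\operatorname{Re}\operatorname{Tr}B^\dagger\Xi-q_\omega(B)].$$
In an eigenbasis of $\omega$, this supremum is $\sum_{i,j}|\Xi_{ij}|^2/(u\omega_i+(1-u)\omega_j)$. Its integral over $u$ at $\omega=\rho_s$ is $\frac{d^2}{ds^2}D(\rho_s\|\rho_0)$. Taylor's formula gives
$$D(\rho\|\rho_0)=\int_0^1\!\!\int_0^1(1-s)\,\|\Xi\|^2_{\rho_s,u}\,ds\,du. \tag{1}$$

Write an output operator as $M=I\otimes M_0+M_1$, where $M_1$ has zero partial trace over the channel output. Let $B=T^\dagger M=I\otimes M_0+B_1$. Then $B_1=T^\dagger M_1$ also has zero partial trace.

The form $q_{\rho_0}$ is the tensor product of the normalized Hilbert–Schmidt form with $q_{\rho_E}$, and likewise for $q_{T\rho_0}$. Hence
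$$q_{T\rho_0}(M)-q_{\rho_0}(B)\ge(1-\chi)\,q_{T\rho_0}(M_1).$$
The Kadison–Schwarz inequality gives $q_{T\omega}(M')\ge q_\omega(T^\dagger M')$ for all states $\omega$ and operators $M'$. Also $T\rho_s\le K\,T\rho_0$, by the inequality $\omega_{AE}\le(\dim A)^2\pi_A\otimes\omega_E$ applied before or after $T$. Thus $q_{\rho_s}(B_1)\le Kq_{T\rho_0}(M_1)$, and linearity in the state yields
$$q_{T\rho_s}(M)\ge q_{\rho_s}(B)+(1-s)\zeta\,q_{\rho_s}(B_1).$$

Since $\operatorname{Tr}_A\Xi=0$, we have $x:=|\operatorname{Tr}M^\dagger T\Xi|=|\operatorname{Tr}B^\dagger\Xi|=|\operatorname{Tr}B_1^\dagger\Xi|$. By Cauchy–Schwarz, both forms on the right above are at least $x^2/\|\Xi\|^2_{\rho_s,u}$. Maximizing over $x$ gives
$$\|T\Xi\|^2_{T\rho_s,u}\le\frac{\|\Xi\|^2_{\rho_s,u}}{1+(1-s)\zeta}.$$
The integrand of (1) equals $\|\Xi\|^2_{\rho_s/(1-s),u}$. It decreases in $s$ because $\rho_s/(1-s)$ increases. Chebyshev's integral inequality therefore bounds the contraction factor by
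$$\int_0^1\frac{ds}{1+(1-s)\zeta}=\frac{\ln(1+\zeta)}{\zeta}\le1-\frac\zeta3 .$$

For a product of channels $A_i\to A_i'$, the chain rule and data processing give
$$\Gamma(A'|E)=\sum_i\Gamma(A'_i|A'_{<i}E)\le\Big(1-\frac\zeta3\Big)\sum_i\Gamma(A_i|A_{<i}E)=\Big(1-\frac\zeta3\Big)\Gamma(A|E).\qquad\blacksquare$$

### B. Untrained Layers Forget Every Input

**Theorem 1.** *Let $\Phi$ consist of $k$ consecutive layers with independent uniform angles and any fixed wiring. Then*
$$\mathbb E\operatorname{mem}(\Phi)\le5\sqrt n\,e^{-\alpha k/4}.$$

*Proof.* Assume $\alpha>0$, since otherwise the bound is trivial. A *step* is $\Lambda$ on every pair, followed by the next layer's rotations. On one pair it is $\Psi_g=\mathcal G_g\circ\Lambda$, where $g$ specifies six angles.

*Moments.* Write $\mathcal G_g^\dagger(P)=\sum_{P'}O_{PP'}P'$ in the Pauli basis. The gate distribution is invariant under left and right multiplication by Paulis. Hence $\mathbb E\Psi_g(I)=I$, and distinct entries of $O$ have zero mixed second moment.

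For one qubit, the nine entries of the Bloch rotation have mean squares $1/2$, $3/8$ or $1/4$. So $\mathbb EO_{PP'}^2\ge1/16$ whenever $P$ and $P'$ have the same support. Each row of $O$ has unit norm, and $\|\Lambda^\dagger P'\|_2\le1$. On each nonempty support, some $P'$ has $\|\Lambda^\dagger P'\|_2\le\lambda$. Therefore
$$\mathbb E\|\Psi_g^\dagger M\|_2^2\le\chi\|M\|_2^2\quad\text{for traceless }M,\qquad\chi=1-\frac{1-\lambda^2}{16}. \tag{2}$$

Write each angle as an offset plus a uniform multiple of $\pi/2$, and condition on the offsets. The moments above have trigonometric degree at most two in each angle, so they are unchanged. Now $g$ is uniform on a finite set. Define
$$T_1(\omega)=\sum_g\Psi_g(\langle g|\omega|g\rangle),\qquad T_2(\omega)=\mathbb E_g\,|g\rangle\langle g|\otimes\big(\Psi_g^\dagger(\omega^{\mathsf T})\big)^{\mathsf T}.$$
Both are channels that preserve maximally mixed states, because $\mathbb E\Psi_g(I)=I$ and $\Psi_g^\dagger(I)=I$. Inequality (2) is the hypothesis of Lemma 1 for $T_1$. It gives the hypothesis for $T_2$ by taking transposes and Hilbert–Schmidt adjoints. In both cases $K=16$, so the contraction factor is at most $e^{-\alpha}$.

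Let $w=\lfloor(k-1)/2\rfloor$. Inside $\Phi$, take $w$ steps $\Phi_1$ followed by $w$ steps $\Phi_2$.

*First half.* Let $\rho_{\mathbf g}$ be any input depending on all the labels $\mathbf g$ of $\Phi_1$. The joint state of labels and input has $\Gamma\le n\ln2$. Apply $T_1$ to all pairs, one step at a time, carrying the unused uniform labels as side information. Lemma 1 gives
$$D(\omega\|\pi_A)\le n\ln2\;e^{-\alpha w},\qquad\omega=\mathbb E_{\mathbf g}\Phi_1(\rho_{\mathbf g}). \tag{3}$$

*Second half.* Let $J_\Theta$ be the normalized Choi state of a channel $\Theta$, and let $I(\Theta)$ be its mutual information. Applying $T_2$ to all reference pairs of $J_\Theta$ produces $\mathbb E_g|g\rangle\langle g|\otimes J_{\Theta\Psi_g}$, where $\Psi_g$ now denotes a full step. Thus
$$\mathbb E_gI(\Theta\Psi_g)\le\mathbb E_gD\big(J_{\Theta\Psi_g}\,\|\,\pi_A\otimes\Theta(\pi_A)\big)\le e^{-\alpha}I(\Theta).$$
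Starting from the identity channel, we obtain $\mathbb EI(\Phi_2)\le2n\ln2\;e^{-\alpha w}$.

*Combination.* Fix $\Phi_2$ and put $\mathcal E=\Phi_2-\Phi_2(\pi_A)\operatorname{Tr}(\cdot)$, so that $\|\mathcal E\|_\diamond\le2$. For each $\mathbf g$, choose a state $\psi_{\mathbf g}$ of input and reference attaining $\|\mathcal E\Phi_1\|_\diamond$. The state
$$\Omega=\mathbb E_{\mathbf g}|\mathbf g\rangle\langle\mathbf g|\otimes\Phi_1(\psi_{\mathbf g})$$
satisfies $\|\mathcal E(\Omega)\|_1=\mathbb E_{\mathbf g}\|\mathcal E\Phi_1\|_\diamond$. Its system marginal $\omega$ obeys (3).

The squared fidelity of $\omega$ and $\pi_A$ is at least $e^{-D(\omega\|\pi_A)}$. By Uhlmann's theorem, a purification of $\Omega$ lies within $2\sqrt{D(\omega\|\pi_A)}$ in trace norm of a state maximally entangled with the system. Pinsker's inequality then gives
$$\mathbb E_{\mathbf g}\operatorname{mem}(\Phi_2\Phi_1)\le\sqrt{2I(\Phi_2)}+4\sqrt{D(\omega\|\pi_A)} .$$
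Averaging over $\Phi_2$ and the offsets yields $6\sqrt{n\ln2}\,e^{-\alpha w/2}$. Finally, $w\ge(k-2)/2$ and $6\sqrt{\ln2}\,e^{\alpha/2}<5$. $\blacksquare$

Suppose that $k$ consecutive layers keep their initial angles, while everything else is chosen with full knowledge of $\theta^0$. By Theorem 1, the expected accuracy with $S$ test shots is still at most $\frac12+5S\sqrt n\,e^{-\alpha k/4}$.

The proof uses only that $\Lambda$ is a two-qubit channel ending in $\mathcal N^{\otimes2}$. It therefore also covers Haar-random two-qubit gates on perfect matchings, from which random rotations can be factored out.

### C. Lower Bounds for Every Trainer

**Theorem 2.** *Consider any task, any wiring, and any trainer with $R$ training rounds and at most $Q$ shots, including the test shots. Its expected accuracy is at most*
$$\frac12+5Q\sqrt n\,\exp\Big(-\frac\alpha4\Big\lfloor\frac L{R+1}\Big\rfloor\Big).$$
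*If $\mathcal N$ is unital, the accuracy is at most $\frac12+5Q\sqrt n\,e^{-\alpha L/4}$ for every $R$.*

*Proof.* Let $k=\lfloor L/(R+1)\rfloor$. Mark off $R+1$ windows of $k$ layers, numbered backwards from the output. Define a surrogate device which, in round $i$, discards the input, feeds the maximally mixed state into window $i$, and runs to the end.

Fix $\theta^0$, the test example and the trainer's private randomness. Replace the shots one at a time. The total variation distance between the real and surrogate transcripts is at most the sum of the conditional distances of the shots, averaged under the *surrogate* law. For a shot in round $i$, the conditional distance is at most $\operatorname{mem}$ of window $i$ at $\theta^0+\Delta$.

Now average over $\theta^0$. Under the surrogate law, the choices in round $i$ depend on $\theta^0$ only through windows $1,\dots,i-1$. Given those choices, the shifted angles in window $i$ are independent and uniform. By Theorem 1, each shot contributes at most $5\sqrt n\,e^{-\alpha k/4}$. The surrogate transcript is independent of the test example, so its accuracy is $1/2$.

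For unital noise, let the surrogate return uniform bits, which is the true output for the maximally mixed input. Its transcript is independent of all of $\theta^0$. The same argument then applies with one window of $L$ layers. $\blacksquare$

## V. Results and Discussion

### A. Phase Flip Error

At $\theta=0$, the noise fixes all basis states and the CNOTs permute them. The benchmark is thus solved perfectly at every depth. Nevertheless, for $0<p<1$, Theorem 2 shows that accuracy $2/3$ requires
$$Q\ge\frac{e^{\alpha L/4}}{30\sqrt n}. \tag{4}$$

At $p=1$, the errors are fixed Paulis and can be moved through the CNOTs into the rotations. Left multiplication of $G$ by $Z$ sends $c$ to $c+\pi$, and multiplication by $Y$ sends $(b,c)$ to $(b+\pi,-c)$. These known changes of variables preserve the uniform initialization and map shifts to shifts. Training is then equivalent to noiseless training, which accounts for the recovery at $p=1$ seen in [1].

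### B. Bit Flip Error

Let $L\ge2$. Use the first layer to rotate into the $X$ basis, set the intermediate rotations to the identity, and use the last layer to rotate back. The benchmark inputs then become distinct bit strings, on which only the last $\Lambda$ acts. A parity of at most two output bits achieves accuracy at least $(1+|1-2p|^3)/2$.

Good parameters therefore exist for $p\ne1/2$, while (4) holds for all $0<p<1$. At $p=1/2$ the output is uniform. The case $p=1$ is equivalent to the noiseless case, as above.

### C. Phase Damping

Phase Damping is a Phase Flip with $1-2p=\sqrt{1-\gamma}$. For every $0<\gamma\le1$, the benchmark has a perfect solution and (4) holds. The tolerance to weak Phase Damping observed in [1] does not persist at large depth from a random start.

### D. Amplitude Damping

We allow Amplitude Damping of strength $\gamma$ to be composed with Phase Damping of any strength $\gamma'\in[0,1)$. With $r=1-\gamma$, $\nu=\sqrt{r(1-\gamma')}$ and $\sigma^+=X+iY$,
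$$\mathcal N^\dagger(Z)=\gamma I+rZ,\qquad\mathcal N^\dagger(\sigma^+)=\nu\sigma^+ .$$

**Theorem 3.** *Fix $0<\gamma<\gamma_*:=1-\varphi^{-1/2}$, where $\varphi=(1+\sqrt5)/2$, and fix $\gamma'\in[0,1)$. There are constants $C,C'$ such that, for all $L$ and all even $n\ge2\lceil C\ln(nL)\rceil$, the alternating wiring has the following properties with probability at least $1-1/(nL)$.*

*(a) For every $\varepsilon\in(0,\frac12)$, there is a polynomial-time trainer using $L+1$ rounds and at most $(nL)^{C'}\varepsilon^{-2}\ln(1/\varepsilon)$ shots. For every $\theta^0$, with probability at least $1-\varepsilon$, it outputs $\hat\theta$ such that*
$$d_{\mathrm{TV}}\big(P_{\theta^0+(\theta^*-\hat\theta)}(\rho),\,P_{\theta^*}(\rho)\big)\le\varepsilon\qquad\text{for all }\theta^*\text{ and all }\rho .$$

*(b) The parameters $\theta^*=0$ solve the benchmark with single-shot accuracy at least $0.99$.*

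Thus the shift $\theta^*-\hat\theta$ realizes any desired network. In particular, it comes within $O(\varepsilon)$ of the global minimum of any cost that is Lipschitz in the output distributions. For a general cost, choosing $\theta^*$ is a classical problem on a known model. It needs no shots, but we do not claim that it is computationally easy.

The trainer works backwards from the output. It draws on layerwise training [14] and on fitting sinusoids to single parameters [15]. We first show that trained layers can carry a signal over the whole depth.

#### 1) Survival of a bit

Work in one block of $2m$ qubits. At $\theta=0$ the network acts on bit strings, and each noise step keeps each $1$ independently with probability $r$. For a given wiring, let $s_\ell(z)$ be the probability that a string $z$ entering layer $\ell$ yields a nonzero output. Let $e_j$ be the string with a single $1$ at position $j$.

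**Lemma 2.** *For sufficiently large $C$, with probability at least $1-1/(nL)$ over the wiring, $s_\ell(e_j)\ge r^{24m}/2$ for all blocks and all $\ell,j$, and $s_1(1^{2m})\ge0.99$ in the first block.*

*Proof.* Suppose $z$ has $n_c$ ones on the controls of layer $\ell$ and $n_t$ ones on its targets. Put $V_\ell(z)=\varphi n_c+n_t$. Let $z'$ be its image under the CNOTs, and let $J$ count the matched pairs of ones. The halves exchange roles in the next layer, so
$$V_{\ell+1}(z')=\varphi(n_c+n_t-2J)+n_c=\varphi V_\ell(z)-2\varphi J .$$
Since $\varphi r^2>1$, we can fix $t,\kappa\in(0,\frac14]$ such that $r_0=r(1-2t)$ satisfies
$$\varphi r_0^2(1-8\kappa)\ge1,\qquad\varphi(1-8\kappa)\ge\tfrac32 .$$
We use three estimates.

(i) For one noise step and $0<t'\le2t$, we have $\mathbb Ee^{-t'V(\text{output})}\le e^{-t'r_0V(\text{input})}$. This follows bit by bit from $1-r+re^{-x}\le e^{-rx(1-x/2)}$, with $x\le4t$.

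(ii) If $V_\ell(z)\le\kappa m$ and $0<t'\le t$, averaging over the matching gives
$$\mathbb Ee^{-t'V_{\ell+1}(z')}\le e^{-t'\varphi(1-8\kappa)V_\ell(z)}.$$
Indeed, reveal the partners of the $n_c$ active controls one at a time. Each is a $1$ with conditional probability at most $n_t/(m-n_c)\le2\kappa$. Hence $\mathbb Ee^{2\varphi t'J}\le\exp(2\kappa n_c(e^{2\varphi t'}-1))\le e^{8\kappa\varphi t'V_\ell(z)}$.

(iii) We always have $V_{\ell+1}(z')\ge V_\ell(z)/4$, since a CNOT layer changes the Hamming weight by at most a factor of two.

Consider a full layer, averaged over its noise and its matching. If $V\le\kappa m$ on entry, (i) and (ii) show that the expectation of $e^{-tV}$ does not increase. Otherwise, (i) and (iii) bound its expectation on exit by $e^{-tr_0^2V/4}\le e^{-t\kappa m/8}$. The zero string has $e^{-tV}=1$. Iterating, we get
$$\mathbb E_{\text{wiring}}[1-s_\ell(z)]\le\xi:=(L+1)e^{-t\kappa m/8}\qquad\text{whenever }V_\ell(z)>\kappa m. \tag{5}$$

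Next, follow $e_j$ from layer $\ell$ *without noise*. Write $z_i$ for the string entering layer $i$, and $V_i=V_i(z_i)$. Let $\tau$ be the first index with $V_\tau>\kappa m$, or $L+1$ if there is none. By (ii), the process
$$\exp\Big(-tV_i+\frac t2\sum_{i'=\ell}^{i-1}V_{i'}\Big),$$
stopped at $\tau$, is a supermartingale. Since $V_\tau\le3m$, the sum $W=\sum_{i=\ell}^{\tau-1}V_i$ satisfies $\mathbb Ee^{tW/2}\le e^{3tm}$. Thus $\Pr(W>8m)\le e^{-tm}$.

If $W\le8m$, this trajectory exposes ones to the noise at most $3W\le24m$ times. The noisy process therefore follows it up to $\tau$ with probability at least $r^{24m}$. If $\tau\le L$, the remaining matchings are independent of $(\tau,z_\tau)$. By (5) and Markov's inequality, $s_\tau(z_\tau)\ge1/2$ except with probability $2\xi$.

Applying (5) also to $1^{2m}$ bounds the total failure probability by $nL(e^{-tm}+2\xi)+100\xi$, evaluated at $m=m_0$. This is at most $1/(nL)$ for large $C$. $\blacksquare$

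Fix a wiring satisfying Lemma 2. At $\theta=0$, the input $|0^n\rangle$ always gives the zero string. This proves Theorem 3(b).

#### 2) Reading out one gate

Put $\delta=\varepsilon/(3nL)$. Besides ordinary fixed shifts, the trainer uses two settings.

- A *scrambled* gate has all three shifts redrawn uniformly at each shot. On average it replaces its qubit by the maximally mixed state.
- A *locked* gate has its $b$ shifted by $-\hat b$, where $|\hat b-b^0|\le\delta$, while its other two shifts are redrawn uniformly. On average it maps $Z$ to $\cos(b^0-\hat b)Z$ and annihilates $X$ and $Y$.

Let $F$ be the probability that the block outputs the zero string.

**Lemma 3.** *Suppose all layers after $\ell$ are locked, and all gates of layer $\ell$ except gate $j$ are scrambled. Then*
$$F=h_\emptyset+h_{\{j\}}\langle Z_j\rangle,\qquad h_{\{j\}}\ge\beta:=\gamma^{2m}r^{24m}/8. \tag{6}$$
*Here $\langle Z_j\rangle$ is evaluated just after the rotation $(\ell,j)$, and the coefficients depend only on the later layers and on the fixed noise and wiring.*

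*Proof.* Evolve the projector $2^{-2m}\sum_SZ_S$ onto the zero string backwards to just after the rotations of layer $\ell$. Noise, CNOTs and locked gates all map $Z$-strings to nonnegative combinations of $Z$-strings. The result is therefore $\sum_Sh_SZ_S$ with $h_S\ge0$. Scrambling removes all terms except those in (6).

Let $h^\circ_S$ be the coefficients for exact locks. Each term in the expansion of $h_S$ contains each cosine at most once. The product of all the cosines is at least $1-nL\delta^2/2\ge1/2$. Hence $h_S\ge h^\circ_S/2$.

Let $h'_S\ge0$ be the exact-lock coefficients before the backward evolution crosses the first noise step of layer $\ell$. Expanding $\prod_{i\in S}(\gamma I+rZ_i)$ gives
$$h^\circ_{\{j\}}=r\sum_{S\ni j}\gamma^{|S|-1}h'_S,\qquad\sum_{S\ni j}h^\circ_S=r\sum_{S\ni j}h'_S .$$
Evaluating the evolved projector on the zero string and on $e_j$ gives $2\sum_{S\ni j}h^\circ_S=s_\ell(e_j)$. Thus $h^\circ_{\{j\}}\ge\gamma^{2m}s_\ell(e_j)/2$, and Lemma 2 completes the proof. $\blacksquare$

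Since $m=O(\log(nL))$, we have $\beta\ge(nL)^{-O(1)}$. Errors in the later locks change only an additive constant and a positive factor in (6). They cannot bias the phases estimated below, so errors do not grow from layer to layer.

#### 3) Learning the angles

When probing layer $\ell$, use the input $|0^n\rangle$ and scramble all earlier layers. The state entering layer $\ell$ is then $|0^n\rangle$ if $\ell=1$, and a product of states $\Lambda(I/4)$ otherwise. It is diagonal. By the same positivity as above, it satisfies $\langle Z_S\rangle_{\rm in}\ge\gamma^{|S|}$.

A rotation acts on observables by
$$G^\dagger ZG=\cos b\,Z-\tfrac12\sin b\,\big(e^{ia}\sigma^++\text{h.c.}\big),$$
$$G^\dagger\sigma^+G=e^{ic}\sin b\,Z+\text{terms in }X,Y. \tag{7}$$
In the formulas below, each angle denotes its initial value plus the applied shift.

*Rounds $1$ to $L$.* Process $\ell=L,\dots,1$. For each $j$, (6) and (7) give
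$$F=\text{const}+K_0\cos b_{\ell,j},\qquad K_0\ge\beta\gamma .$$
Scanning the shift determines $b^0_{\ell,j}$ to within $\delta$. Layer $\ell$ can then be locked.

*Round $L+1$.* For each CNOT in a layer $\ell<L$, with control $u$ and target $v$, define
$$x=c_{\ell,u}+a_{\ell+1,u},\qquad y=c_{\ell,v},\qquad y'=a_{\ell+1,v}.$$
Lock the layers after $\ell+1$. To *open* a gate means to shift its $b$ by $\pi/2-\hat b$, so that $\sin b\ge1/2$. All other gates in layers $\ell$ and $\ell+1$ are scrambled. We apply Lemma 3 at layer $\ell+1$. The $\cos b\,Z$ term of (7) then contributes a constant independent of $x,y,y'$.

First open $(\ell,u)$, $(\ell,v)$ and $(\ell+1,u)$. Since $\Lambda^\dagger(\sigma^+_u)=\nu^3\sigma^+_uX_v$, equation (7) gives
$$F=\text{const}-K_1\cos x\cos y,\qquad K_1\ge\beta\nu^3\gamma^2/8 .$$
The Fourier coefficients of $F$ in the two shifts, at frequencies $(1,\pm1)$, determine the initial values of $x+y$ and $x-y$.

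Next open only $(\ell,v)$ and $(\ell+1,v)$. Here
$$\Lambda^\dagger(\sigma^+_v)=\nu^2\big(X_v+i(\gamma I+rZ_u)Y_v\big),$$
and scrambling $(\ell,u)$ removes the $Z_u$ term. Hence
$$F=\text{const}-K_2(\cos y\cos y'-\gamma\sin y\sin y'),\qquad K_2\ge\beta\nu^2\gamma/4 .$$
The coefficient at frequency $(1,1)$ determines the initial value of $y+y'$.

Finally, feed $R_x(\pi/2)|0\rangle$ into qubit $j$, open gate $(1,j)$, scramble the rest of layer $1$ and lock the later layers. Then $F=\text{const}-K_3\sin a_{1,j}$ with $K_3\ge\beta/2$, which determines $a^0_{1,j}$.

*Shot count.* We need at most $4nL$ phases. Each belongs to a Fourier coefficient with known sign convention and modulus at least $\beta_0=\beta\nu^3\gamma^2/32$. The function $F$ has degree one in each scanned shift, so four equally spaced values per shift suffice. Estimating $F$ on that grid to within $\beta_0\delta/2$ gives each phase to within $\delta$.

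By Hoeffding's inequality and a union bound over the rounds,
$$O\big(nL(\beta_0\delta)^{-2}\ln(nL/\varepsilon)\big)$$
shots achieve this with probability at least $1-\varepsilon$. This has the form claimed in Theorem 3(a).

#### 4) The remaining freedom has no effect

The estimates of $x+y$, $x-y$ and $y+y'$ modulo $2\pi$ determine $(x,y,y')$ to within $2\delta$, up to adding $(\pi,\pi,\pi)$. Three facts show that nothing more is needed.

- Rotations about $Z$ commute with $\mathcal N$ and with a CNOT's control. So $c_{\ell,u}$ and $a_{\ell+1,u}$ matter only through $x$.
- Adding $(\pi,\pi,\pi)$ inserts $Z_uZ_v$ before the CNOT and $Z_v$ after it. These cancel.
- The angles $c_{L,j}$ do not affect the output, because $\Lambda^\dagger$ preserves diagonal observables.

Choose $\hat\theta$ to reproduce the estimated quantities. The network at $\theta^0+\theta^*-\hat\theta$ then has the same output distributions as one differing from $\theta^*$ by at most $2\delta$ in each of at most $3nL$ angles. An angle error $t$ changes an output distribution by at most $|t|/2$ in total variation. The total error is at most $3nL\delta=\varepsilon$. This proves Theorem 3. $\blacksquare$

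For polynomial $n$ and $Q$, Theorem 2 requires $\Omega(L/\log L)$ rounds to solve the benchmark, so $L+1$ is nearly optimal. Comparing Theorem 3 with (4) shows that added noise can help: under Phase Damping alone the cost is exponential, and weak additional Amplitude Damping makes it polynomial.

The value $\gamma_*$ is the exact limit of this readout mechanism. At $\theta=0$ we have $\mathbb EV_{\ell+1}\le\varphi r^2\,\mathbb EV_\ell$, so the bit dies out exponentially fast when $\gamma>\gamma_*$.

### E. Depolarizing Channel

Here no parameters work at large depth, as is known from [2]. For completeness, apply Lemma 1 with $T=\mathcal N$ and $\chi=\lambda^2$ to each of the $2L$ noise steps. By Pinsker's inequality, for all $0<p\le1$ and all $\theta$ and $\rho$, the output is within $\sqrt n\,e^{-\alpha L}$ of uniform in total variation.

**Table I.** Training on the benchmark at large depth, for $n\le\mathrm{poly}(L)$. The upper bound uses the alternating wiring.

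| Noise | Strength | Good parameters exist | Cost of training |
|---|---|---|---|
| Phase Flip | $0<p<1$ | Yes | $e^{\Omega(L)}$ shots |
| Bit Flip | $0<p<1,\ p\ne\frac12$ | Yes | $e^{\Omega(L)}$ shots |
| Either flip | $p=1$ | Yes | Same as noiseless |
| Phase Damping | $0<\gamma\le1$ | Yes | $e^{\Omega(L)}$ shots |
| Amplitude Damping | $0<\gamma<\gamma_*$ | Yes | $\mathrm{poly}(L)$ shots, $\tilde\Theta(L)$ rounds |
| Amplitude Damping | $\gamma\ge\gamma_*$ | Not determined here | Round bound of Theorem 2 |
| Depolarizing | $0<p\le1$ | No | Not trainable |

## VI. Conclusion

The channels studied in [1] lead to three regimes at large depth, summarized in Table I. Depolarizing noise leaves no useful parameters. Dephasing leaves useful parameters but makes them exponentially expensive to find. Weak Amplitude Damping allows every layer to be learned with polynomially many shots, even though the initial network has logarithmic effective depth.

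The positive result has limits. It uses a designed trainer and a block wiring of at least logarithmic width, and its polynomial degree depends on $\gamma$. It is asymptotic and does not predict the two-qubit learning curves of [1]. We leave open whether ordinary gradient descent achieves a similar bound, and whether other wirings or coherent encodings extend it beyond $\gamma_*$.
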